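\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Hermitian metrics with zero mixed curvature\\ on projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mixed curvature of a Hermitian metric is a linear combination $\alpha\,Ric+\beta H$ of its first Chern Ricci curvature and its Chern holomorphic sectional curvature. On a compact manifold, a nonzero constant value forces the metric to be K\"ahler, while the classification for the value zero is open. For every $(\alpha,\beta)$ with $\beta\neq0$, we give this classification on all projective manifolds whose canonical bundle is semi-ample or whose anti-canonical bundle is pseudo-effective. Besides metrics conformal to flat K\"ahler metrics and complex hyperbolic metrics, there is exactly one further family. It lives on $\PP^n$ and is parametrized by an open cone of Hermitian forms on $\Lambda^2\C^{n+1}$. Its members are balanced, and for every $n\geq3$ the general member is not K\"ahler.
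\end{abstract}

\section{Introduction}

The holomorphic sectional curvature of a K\"ahler metric determines the whole curvature tensor. For the Chern connection of a Hermitian metric it determines only one component, and so the metrics of constant holomorphic sectional curvature $H$ are much harder to describe. Q. Wang and F. Zheng \cite{WZ} have proved that a compact Hermitian manifold with $H\equiv c\neq0$ is K\"ahler. The value zero behaves differently. X. Qin and Y. Tian \cite{QT} showed that $H\equiv0$ implies flatness on manifolds in the Fujiki class, but not on all compact complex manifolds.

The same questions have been studied for the mixed curvature, introduced by J. Chu, M.-C. Lee and L.-F. Tam \cite{CLT}. Let $(M,g)$ be a Hermitian manifold of complex dimension $n$, with Chern curvature $R$ and first Chern Ricci form $\rho$. For $\alpha,\beta\in\mathbb R$ and $0\neq X\in T^{1,0}M$, put
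$$Ric(X)=\frac{\rho(X,\bar X)}{|X|^2},\qquad H(X)=\frac{R(X,\bar X,X,\bar X)}{|X|^4},\qquad \mathcal C_{\alpha,\beta}=\alpha\, Ric+\beta H .$$
K. Tang \cite{Ta1} conjectured that a compact Hermitian manifold with $\mathcal C_{\alpha,\beta}\equiv c\neq0$ is K\"ahler. This has recently been proved by S. Chen and K. Tang \cite{CT}.

What remains is the case $c=0$. One assumes $\beta\neq0$, since otherwise the condition is just Chern Ricci flatness. Here non-K\"ahler solutions exist, for instance the standard metric on a Hopf manifold when $n\alpha+\beta=0$. For $\alpha\ne0$, the earlier results that we know of concern surfaces or special classes of metrics. Tang \cite{Ta1} studied surfaces and locally conformally K\"ahler metrics. Chen and Zheng \cite{CZ} studied several classes of left-invariant metrics and of metrics with parallel Bismut torsion. Y. Guo and D. Zhang \cite{GZ} studied invariant metrics on complete flag manifolds.

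In this paper we treat the case $c=0$ on projective manifolds, in every dimension and with no further assumption on the metric. We first describe a family of solutions. Let $\mathcal K_n$ be the set of Hermitian forms $K$ on $\Lambda^2\C^{n+1}$ that are positive on all nonzero decomposable bivectors. It is an open convex cone of real dimension $n^2(n+1)^2/4$. Let $e_0,\dots,e_n$ be the standard basis of $\C^{n+1}$. On the affine chart $Z=e_0+z^ie_i$ of $\PP^n$, set
\begin{equation}\label{gK}
\gamma_{i\bar j}=K(Z\wedge e_i,Z\wedge e_j),\qquad (g_K)_{i\bar j}=(\det\gamma)^{-\frac{2}{n-1}}\,\gamma_{i\bar j}.
\end{equation}

\begin{thm}\textup{(=Theorem \ref{family}.)}
Let $n\geq2$ and $K\in\mathcal K_n$. Then $g_K$ extends to a balanced Hermitian metric on $\PP^n$ with $2Ric=(n+1)H$. The map $K\mapsto g_K$ is injective. The metric $g_K$ is K\"ahler if and only if $K=\Lambda^2\Phi$ for a positive definite Hermitian form $\Phi$ on $\C^{n+1}$.
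\end{thm}

The forms $\Lambda^2\Phi$ depend on only $(n+1)^2$ parameters. Hence for every $n\geq3$ the general $g_K$ is not K\"ahler, and the theorem of Chen and Tang fails for $c=0$ even on projective space. Our main result shows that, in a wide range, this family and conformal changes of flat metrics are the only sources of non-K\"ahler solutions.

\begin{thm}\textup{(=Theorem \ref{main}.)}\label{intromain}
Let $M$ be a projective manifold of dimension $n\geq2$, and let $\beta\neq0$. Assume at least one of the following:
\begin{itemize}
\item[(a)] $K_M$ is semi-ample;
\item[(b)] $-K_M$ is pseudo-effective;
\item[(c)] $\beta\,[(n+1)\alpha+2\beta]>0$.
\end{itemize}
Then a Hermitian metric $g$ on $M$ has $\mathcal C_{\alpha,\beta}\equiv0$ if and only if one of the following holds.
\begin{itemize}
\item[(1)] $g=e^fg_0$ with $g_0$ a flat K\"ahler metric, and $f$ is constant unless $n\alpha+\beta=0$.
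\item[(2)] $(n+1)\alpha+2\beta=0$, and $g$ is a K\"ahler metric of constant negative holomorphic sectional curvature.
\item[(3)] $(n+1)\alpha+2\beta=0$, and $(M,g)$ is holomorphically isometric to $(\PP^n,g_K)$ for some $K\in\mathcal K_n$.
\end{itemize}
\end{thm}

In particular the problem is solved, for all $(\alpha,\beta)$ with $\beta\neq0$, on every Fano, projective Calabi--Yau or canonically polarized manifold. The special case $\alpha=0$ is contained in \cite{QT}. We do not obtain a classification on every projective manifold. When (a), (b) and (c) all fail there are further solutions, and that case is left open; see Remark \ref{open}.

At the ratio $(n+1)\alpha+2\beta=0$, the equation can be weakened to an inequality.

\begin{thm}\textup{(=Theorem \ref{onesided}.)}
Let $M$ be a projective manifold of dimension $n\geq2$ such that $K_M$ is semi-ample or not nef. If $g$ is a Hermitian metric for which $2Ric-(n+1)H$ does not change sign, then $2Ric=(n+1)H$. Moreover, $g$ is flat K\"ahler, complex hyperbolic, or one of the metrics $g_K$ on $\PP^n$.
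\end{thm}

The proofs rest on opposite inequalities for the ratio $-\alpha/\beta$. In section 2, we get one of them from the integral formula for the difference of the two Chern scalar curvatures. In section 3, we get the reverse inequality from rational curves, and we show that equality leads exactly to the metrics $g_K$. In section 4, we treat manifolds with semi-ample canonical bundle, where the reverse inequality comes from a comparison with K\"ahler--Einstein metrics. Section 5 combines these results.

All manifolds are connected, and repeated indices are summed. We identify a Hermitian tensor $B_{i\bar j}$ with the real form $\sqrt{-1}B_{i\bar j}dz^i\wedge d\bar z^j$, and we write $B(X,\bar Y)=B_{i\bar j}X^i\overline{Y^j}$. Chern classes are taken with real coefficients.

\section{Scalar curvatures and the first Chern class}

In this section, we recall some standard formulas for the Chern connection. We then relate the ratio $-\alpha/\beta$ to the sign of the first Chern class.

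Let $g$ be a Hermitian metric with fundamental form $\omega$ and Chern connection $D$. In holomorphic coordinates,
$$\Gamma_{ik}^p\,g_{p\bar l}=\partial_ig_{k\bar l},\qquad R_{i\bar jk\bar l}=-g_{p\bar l}\,\partial_{\bar j}\Gamma^p_{ik},\qquad \rho=-\ddb\log\det g .$$
The form $\rho$ represents $2\pi c_1(M)$. We abbreviate $R(X,\bar X,X,\bar X)$ to $R(X)$, and put
$$\tau=-\frac{\alpha}{\beta}.$$
Then $\mathcal C_{\alpha,\beta}\equiv0$ is equivalent to
\begin{equation}\label{E}
R(X)=\tau\rho(X,\bar X)|X|^2\qquad\text{for all }X.
\end{equation}
Much of our argument uses only the inequality
\begin{equation}\label{I}
R(X)\leq\tau\rho(X,\bar X)|X|^2\qquad\text{for all }X.
\end{equation}

For a conformal metric $g'=e^fg$ we have
\begin{equation}\label{conf}
\frac{R'(X)}{|X|^2_{g'}}=\frac{R(X)}{|X|^2_g}-f_{i\bar j}X^i\overline{X^j},\qquad \rho'=\rho-n\ddb f.
\end{equation}

Let $W$ be a nowhere vanishing local holomorphic section of a Hermitian holomorphic vector bundle with Chern connection $D$ and curvature $R$. Then
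\begin{equation}\label{PL}
(\log|W|^2)_{i\bar j}Y^i\overline{Y^j}=\frac{|(D_YW)^\perp|^2-R(Y,\bar Y,W,\bar W)}{|W|^2},
\end{equation}
where $\perp$ denotes the component orthogonal to $W$. If $F\subset M$ is a complex submanifold with the induced metric, the Gauss equation gives
\begin{equation}\label{Gauss}
R^F(X)=R(X)-|I\!I(X,X)|^2,\qquad X\in T^{1,0}F.
\end{equation}
Here $I\!I(X,X)$ is the component of $D_XX$ normal to $F$.

The two Chern scalar curvatures are given in a unitary frame by $s_1=R_{i\bar ij\bar j}$ and $s_2=R_{i\bar jj\bar i}$. On the unit sphere of $\C^n$, the mean value of $X^i\overline{X^j}X^k\overline{X^l}$ is
\begin{equation}\label{avg}
\frac{\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}}{n(n+1)}.
\end{equation}
So the mean value of $R(X)$ is $(s_1+s_2)/n(n+1)$. On a compact Hermitian manifold with Lee form $\theta$, we have Gauduchon's formula
\begin{equation}\label{Gau}
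\int_M(s_1-s_2)\,dv=\frac12\int_M|\theta|^2dv
\end{equation}
(see \cite{Ga2} and \cite[(5.3)]{FZ}).

Now let $M$ be compact and $n\geq2$. The conformal class of $g$ contains a metric $\hat g$ with $\partial\bar\partial\hat\omega^{n-1}=0$ \cite{Ga1}. Set
$$d=\int_M\hat s_1\,d\hat v=\frac{1}{(n-1)!}\int_M\rho\wedge\hat\omega^{n-1}.$$
The last integral does not change when $\ddb$ of a distribution is added to $\rho$. A nonzero positive current has positive mass. Hence, if $c_1(M)\neq0$, then
\begin{equation}\label{sign}
\begin{aligned}
d>0&\quad\text{when $-K_M$ is pseudo-effective},\\
d<0&\quad\text{when $K_M$ is pseudo-effective}.
\end{aligned}
\end{equation}

\begin{prop}\label{degree}
Let $(M,g)$ be a compact Hermitian manifold of dimension $n\geq2$ with $R(X)\geq\tau\rho(X,\bar X)|X|^2$ for all $X$. Then
$$[2-(n+1)\tau]\,d\geq\frac12\int_M|\hat\theta|^2d\hat v .$$
Equality holds if and only if $g$ satisfies \eqref{E}.
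\end{prop}

\begin{proof}
Write $\hat g=e^fg$ and $B=\tau\rho-\ddb f$. By \eqref{conf}, we have $\hat R(X)\geq B(X,\bar X)|X|_{\hat g}^2$. Taking mean values gives
$$\hat s_1+\hat s_2\geq(n+1)\tr_{\hat g}B,$$
with equality everywhere exactly when \eqref{E} holds. The integral of the right side is $(n+1)\tau d$. By \eqref{Gau}, the integral of the left side is $2d-\frac12\int_M|\hat\theta|^2d\hat v$.
\end{proof}

\section{Metrics on complex projective space}

In this section, we study the metrics $g_K$. We then show that they are the only solutions of \eqref{I} when $\tau\leq\frac2{n+1}$ and $K_M$ is not nef.

The fiber of $E=T^{1,0}\PP^n\otimes\mathcal O(-2)$ at $[Z]$ is naturally the subspace $Z\wedge\C^{n+1}$ of $\Lambda^2\C^{n+1}$. On the affine chart, $\partial_i\otimes Z^2$ corresponds to $Z\wedge e_i$. Thus a Hermitian form $K$ restricts to a metric on $E$ exactly when $K\in\mathcal K_n$, and $\gamma$ in \eqref{gK} is the matrix of this metric.

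\begin{thm}\label{family}
Let $n\geq2$ and $K\in\mathcal K_n$. Then $g_K$ extends to a balanced Hermitian metric on $\PP^n$ with $2Ric=(n+1)H$. The map $K\mapsto g_K$ is injective. The metric $g_K$ is K\"ahler if and only if $K=\Lambda^2\Phi$ for a positive definite Hermitian form $\Phi$ on $\C^{n+1}$.
\end{thm}

\begin{proof}
Since $\det E=\mathcal O(1-n)$, the factor $(\det\gamma)^{-2/(n-1)}$ is a metric on $\mathcal O(2)$. So $g_K$ is a metric on $E\otimes\mathcal O(2)=T^{1,0}\PP^n$.

The derivative $\partial_i\gamma_{k\bar l}=K(e_i\wedge e_k,Z\wedge e_l)$ is skew-symmetric in $i,k$. Write $g_K=e^u\gamma$, where $u=-\frac2{n-1}\log\det\gamma$. Then $\log\det g_K=\frac{n+1}2u$, and the Christoffel symbols of $g_K$ satisfy
\begin{equation}\label{proj}
\Gamma^p_{ik}+\Gamma^p_{ki}=u_i\delta^p_k+u_k\delta^p_i .
\end{equation}
Differentiating, we get
\begin{equation}\label{RK}
R(X,\bar Y,X,\bar W)=\frac2{n+1}\,\rho(X,\bar Y)\,g_K(X,\bar W).
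\end{equation}
In particular $2Ric=(n+1)H$. Taking the trace of \eqref{proj}, we find that the torsion $1$-form is
$$\Gamma^k_{ki}-\Gamma^k_{ik}=(n+1)u_i-2\partial_i\log\det g_K=0.$$
So $g_K$ is balanced.

Let $\xi^A$ denote the components of $Z\wedge dZ$. These are the $1$-forms $dz^k$ and $z^idz^k-z^kdz^i$ $(i<k)$. Then $\gamma=K_{A\bar B}\,\xi^A\otimes\overline{\xi^B}$. The $\xi^A$ are holomorphic and linearly independent over $\C$, so the products $\xi^A\otimes\overline{\xi^B}$ are also linearly independent over $\C$. Hence $\gamma$ determines $K$. Since $\gamma=(\det g_K)^{-2/(n+1)}g_K$, the map $K\mapsto g_K$ is injective.

If $K=\Lambda^2\Phi$, then $\det\gamma$ is a constant multiple of $\Phi(Z,Z)^{n-1}$, and $g_K$ is a constant multiple of the Fubini--Study metric of $\Phi$. Rescaling $\Phi$ gives all positive multiples. Conversely, suppose $g_K$ is K\"ahler. Then \eqref{RK} is symmetric in $Y,W$, so $\rho=k\omega$ for a function $k$. Both forms are closed and $n\geq2$, so $k$ is constant. Thus $H$ is constant, and $g_K$ is a multiple of the Fubini--Study metric of some $\Phi$. By injectivity, $K$ has the stated form.
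\end{proof}

\begin{thm}\label{notnef}
Let $M$ be a projective manifold of dimension $n\geq2$ such that $K_M$ is not nef. Let $g$ be a Hermitian metric satisfying \eqref{I} with $\tau\leq\frac2{n+1}$. Then $\tau=\frac2{n+1}$, and $(M,g)$ is holomorphically isometric to $(\PP^n,g_K)$ for some $K\in\mathcal K_n$.
\end{thm}

\begin{proof}
\emph{Step 1. The manifold.} Let $\nu:\PP^1\to M$ be the normalization of a rational curve $C$. The image of $d\nu$ generates a line subbundle $L\subset\nu^*T^{1,0}M$, and $\deg L\geq2$. By \eqref{PL} and \eqref{I}, the curvature form of $L$ is at most $\tau\nu^*\rho$. Hence
\begin{equation}\label{curve}
2\leq\deg L\leq\tau\,(-K_M\cdot C).
\end{equation}
By Mori's cone theorem \cite{Mo}, there is an extremal rational curve with $0<-K_M\cdot C\leq n+1$. Therefore $\tau=\frac2{n+1}$, and every rational curve has $-K_M\cdot C\geq n+1$.

A projective manifold with an extremal ray of length $n+1$ is Fano \cite{Wi}. A Fano manifold on which all rational curves have anti-canonical degree at least $n+1$ is $\PP^n$ \cite{CMS,Ke}. So $M=\PP^n$.

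\emph{Step 2. The connection.} For a line, both inequalities in \eqref{curve} are equalities. Every tangent vector is tangent to a line. So \eqref{E} holds, and the term $(D_XX)^\perp$ in \eqref{PL} vanishes along every line.

In an affine chart this says that $\Gamma^p_{ik}X^iX^k$ is proportional to $X^p$ for all $X$. Since it is a quadratic polynomial in $X$ and $n\geq2$, the factor is a linear form. Thus
$$\Gamma^p_{ik}+\Gamma^p_{ki}=\varphi_i\delta_k^p+\varphi_k\delta_i^p$$
for smooth functions $\varphi_i$. Comparing with \eqref{E}, we get $\partial_{\bar j}\varphi_i=-\frac2{n+1}\rho_{i\bar j}$. It follows that the torsion $1$-form
$$\Gamma^k_{ki}-\Gamma^k_{ik}=(n+1)\varphi_i-2\partial_i\log\det g$$
is holomorphic. It is globally defined on $\PP^n$, so it vanishes.

Now $\gamma=(\det g)^{-2/(n+1)}g$ is a Hermitian metric on $E$. By what we have just shown,
\begin{equation}\label{Killing}
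\partial_i\gamma_{k\bar l}+\partial_k\gamma_{i\bar l}=0 .
\end{equation}

\emph{Step 3. The metric.} By \eqref{Killing}, $\partial_m\partial_i\gamma_{k\bar l}$ is symmetric in $m,i$ and skew-symmetric in $i,k$. So it is zero. Hence
$$b_{ik\bar l}=\partial_i\gamma_{k\bar l}\qquad\text{and}\qquad a_{k\bar l}=\gamma_{k\bar l}-z^ib_{ik\bar l}$$
are anti-holomorphic functions, and $b_{ik\bar l}=-b_{ki\bar l}$. This means that $\gamma=\xi^A\otimes\overline{\zeta_A}$ for some holomorphic $1$-forms $\zeta_A$ on $\C^n$.

Since $\gamma$ is Hermitian, $\xi^A\otimes\overline{\zeta_A}=\zeta_A\otimes\overline{\xi^A}$. This identity persists when $z$ and $\bar z$ are treated as independent variables. The $\xi^A$ are linearly independent over $\C$, so each $\zeta_A$ is a linear combination of them with constant coefficients. Therefore $\gamma=K_{A\bar B}\,\xi^A\otimes\overline{\xi^B}$ for a constant Hermitian form $K$.

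By continuity, $\gamma$ is the restriction of $K$ to $E$ over all of $\PP^n$. So $K\in\mathcal K_n$. Finally $\det\gamma=(\det g)^{-(n-1)/(n+1)}$, which gives $g=g_K$.
\end{proof}

\begin{rem}
A balanced metric that is locally conformally K\"ahler is K\"ahler. So the non-K\"ahler metrics $g_K$ are not locally conformally K\"ahler. For $n=2m+1$, the $Sp(m+1)$-invariant forms $K$ give the classical homogeneous metrics on $\PP^{2m+1}$ \cite{Zi}. Formula \eqref{gK} has a real analogue. L. Ambrozio, F. C. Marques and A. Neves \cite{AMN} described the metrics on a sphere with minimal equators in terms of Killing tensors and a determinant factor.
\end{rem}

\section{Manifolds with semi-ample canonical bundle}

In this section, we solve \eqref{I} for $\tau\geq\frac2{n+1}$ when $K_M$ is semi-ample. The first tool is an integrated form of the Chern--Lu formula \cite{Lu}, combined with Berger's averaging \eqref{avg}. Hermitian metrics of constant or non-positive holomorphic sectional curvature on K\"ahler manifolds have been studied in \cite{QT,Ta2,Ta3}, and a comparison with a K\"ahler--Einstein metric is used in \cite{Ta3}. We prove the version that we need.

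\begin{prop}\label{compare}
Let $(N,\eta)$ be a compact K\"ahler manifold of dimension $r\geq1$ with Ricci form $-\lambda\eta$. Let $g$ be a Hermitian metric on $N$ such that
\begin{equation}\label{hyp}
R^g(X)\leq-b\,\eta(X,\bar X)\,g(X,\bar X)\qquad\text{for all }X,
\end{equation}
where $b\geq0$ is a constant. Then $(r+1)b\leq2\lambda$.

If $(r+1)b=2\lambda$, then equality holds in \eqref{hyp}, $\eta$ has constant holomorphic sectional curvature $-b$, and $g$ is parallel with respect to $\eta$. If in addition $b>0$, then $g$ is a constant multiple of $\eta$.
\end{prop}

\begin{proof}
Let $\nabla$ be the Levi-Civita connection of $\eta$, and let $A=D-\nabla$. Then
$$A^p_{ik}\,g_{p\bar l}=\nabla_ig_{k\bar l},\qquad \nabla_{\bar j}A^p_{ik}=(R^\eta)_{i\bar jk}{}^p-(R^g)_{i\bar jk}{}^p.$$
Differentiating the first identity, we obtain
\begin{equation}\label{CL}
\nabla_{\bar j}\nabla_ig_{k\bar l}\,X^i\overline{X^j}X^k\overline{X^l}=g(R^\eta(X,\bar X)X,\bar X)-R^g(X)+|A(X,X)|_g^2 .
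\end{equation}
Take the mean value over the $\eta$-unit sphere and multiply by $r(r+1)$. In an $\eta$-unitary frame, the left side becomes $\nabla_{\bar i}\nabla_ig_{k\bar k}+\nabla_{\bar k}\nabla_ig_{k\bar i}$, which is a divergence. The first term on the right becomes $-2\lambda\tr_\eta g$. By \eqref{hyp}, the second becomes at least $(r+1)b\tr_\eta g$. Hence
$$[2\lambda-(r+1)b]\int_N\tr_\eta g\;dv_\eta\ \geq\ r(r+1)\int_N\operatorname{mean}|A(X,X)|^2_g\;dv_\eta\ \geq\ 0 .$$
This proves the inequality.

Suppose $(r+1)b=2\lambda$. Then equality holds in \eqref{hyp}, and $A(X,X)=0$ for all $X$. The latter says
\begin{equation}\label{Kill2}
\nabla_ig_{k\bar l}+\nabla_kg_{i\bar l}=0.
\end{equation}
So the left side of \eqref{CL} vanishes. Choose an $\eta$-unitary frame in which $g$ is diagonal with eigenvalues $\mu_i>0$, and put
$$Q_{i\bar jk\bar l}=R^\eta_{i\bar jk\bar l}+\frac b2(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}).$$
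Now \eqref{CL} reads $\sum Q_{i\bar jk\bar l}\,\mu_lX^i\overline{X^j}X^k\overline{X^l}=0$. The tensor $Q$ has the K\"ahler symmetries. Polarization gives $(\mu_j+\mu_l)Q_{i\bar jk\bar l}=0$ for each choice of indices. So $Q=0$, that is, $\eta$ has constant holomorphic sectional curvature $-b$.

By \eqref{Kill2} and its conjugate, the function $X\mapsto g(X,\bar X)$ on the $\eta$-unit tangent bundle is invariant under the geodesic flow of $\eta$. If $b>0$, then $\eta$ has negative sectional curvature and this flow is ergodic \cite{An}. So the function is constant, and $g$ is a multiple of $\eta$.

If $b=0$, we pass to a finite cover by a flat torus. For a constant vector field $X$ whose real part has dense orbits, $g(X,\bar X)$ is constant. Such $X$ are dense among the constant vector fields. Hence $g$ has constant coefficients.
\end{proof}

Next we exclude intermediate Kodaira dimension.

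\begin{prop}\label{fibration}
Let $M$ be a projective manifold of dimension $n$ with $K_M$ semi-ample. If $M$ has a Hermitian metric satisfying \eqref{I} with $\tau>0$, then its Kodaira dimension is $0$ or $n$.
\end{prop}

\begin{proof}
Suppose not. A multiple of $K_M$ defines a morphism $\pi:M\to Y$ with connected fibers onto a normal projective variety, with $0<\dim Y<n$. Let $Y_0$ be a dense Zariski open set of smooth points of $Y$ over which $\pi$ is a submersion, and put $r=n-\dim Y$.

By the $\partial\bar\partial$-lemma, $\rho=-\pi^*\chi+\ddb u$, where $\chi$ is a positive multiple of a Fubini--Study form on $Y$. We replace $g$ by $e^{\tau u}g$. By \eqref{conf}, the new metric satisfies
\begin{equation}\label{fib}
R(X)\leq-\tau\,\pi^*\chi(X,\bar X)\,|X|^2 .
\end{equation}

\emph{Step 1. The fibers are flat.} Let $F$ be a fiber over a point of $Y_0$. Then $c_1(F)=0$, so $F$ carries a Ricci-flat K\"ahler metric \cite{Yau}. By \eqref{Gauss} and \eqref{fib},
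$$R^F(X)\leq-|I\!I(X,X)|^2.$$
Proposition \ref{compare}, with $b=\lambda=0$, shows that $g|_F$ is a flat K\"ahler metric. It follows that $I\!I(X,X)=0$ for all $X\in T^{1,0}F$.

Let $U\subset Y_0$ be a small coordinate ball. Then $\pi^{-1}(U)$ is diffeomorphic to $U\times F$. By Bieberbach's theorem, it has a finite covering whose fibers over $U$ have abelian fundamental group. Being flat, these fibers are complex tori. We work on this covering. The restriction of $g$ to each torus is translation invariant.

\emph{Step 2. The family of tori is locally trivial.} Let $T$ be the torus over $y\in U$, and let $z\in T^{1,0}_yU$. Let $\tilde z$ be the lift of $z$ along $T$ that is $g$-orthogonal to $T$. Then $\bar\partial\tilde z$ represents the Kodaira--Spencer class of $z$. For a constant $(1,0)$-vector field $x$ on $T$, let $\Theta x$ be the mean value over $T$ of the vector field $\bar\partial_{\bar x}\tilde z$. The conjugate-linear map $\Theta$ is the translation invariant representative of this class.

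Differentiate $g(\tilde z,\bar x)=0$ in the direction $\bar x$. Since $I\!I(x,x)=0$, we get $g(\bar\partial_{\bar x}\tilde z,\bar x)=0$. Hence $g(\Theta x,\bar x)=0$, and by polarization
\begin{equation}\label{skew}
g(\Theta x,\bar x')=-g(\Theta x',\bar x).
\end{equation}
On the other hand, a K\"ahler class of $M$ has type $(1,1)$ on every fiber. So its contraction with the Kodaira--Spencer class vanishes in $H^{0,2}(T)$. If $h$ is the translation invariant K\"ahler metric on $T$ in the restricted class, this means
\begin{equation}\label{sym}
h(\Theta x,\bar x')=h(\Theta x',\bar x).
\end{equation}

By \eqref{sym}, $h(\Theta^2x,\bar x)=|\Theta x|^2_h$. So the complex linear map $\Theta^2$ is $h$-self-adjoint with non-negative eigenvalues. By \eqref{skew}, $g(\Theta^2x,\bar x)=-|\Theta x|_g^2$, so these eigenvalues are also non-positive. Therefore $\Theta^2=0$, and then $\Theta=0$.

Thus the Kodaira--Spencer map vanishes at every point of $U$. The number $\dim H^1(T,T^{1,0}T)=r^2$ is the same for all fibers. By \cite{KS}, after shrinking $U$ the family is a holomorphic product $U\times T$.

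\emph{Step 3. The volume of the fibers.} Let $G(y)$ be the matrix of $g$ on $\{y\}\times T$ in linear coordinates of $T$. Take a nowhere vanishing local holomorphic map $x:U\to\C^r$, a constant vector field $z$ on $U$, and $\varepsilon>0$. Put
$$W=x(y)+\varepsilon z,\qquad\psi=\log|W|^2.$$
By \eqref{PL} and \eqref{fib},
$$\psi_{i\bar j}W^i\overline{W^j}\geq\tau\varepsilon^2\chi(z,\bar z).$$
Take the mean value over $T$. The coefficients of $W$ are constant along $T$, so every term that contains a derivative along $T$ has mean value zero. Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$, we get
$$\ddb\log G(x,\bar x)\geq\tau\chi .$$

Regard $G$ as a metric on the trivial bundle $U\times\C^r$. At a given point we can prescribe the value of $x$ and require its covariant derivative to vanish. So \eqref{PL} shows that the curvature of $G$ is at most $-\tau\chi$ on each unit vector. Taking the trace gives $\ddb\log\det G\geq r\tau\chi$.

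Now consider the function
$$v(y)=\int_{\pi^{-1}(y)}\omega^r,\qquad y\in Y_0 .$$
On $U$ it is a constant multiple of $\det G$. So $\log v$ is strictly plurisubharmonic on $Y_0$. It is also bounded above, because $\omega$ is dominated by a K\"ahler form of $M$, for which all smooth fibers have the same volume. Hence $\log v$ extends to a plurisubharmonic function on a resolution of $Y$. This resolution is compact, so $\log v$ is constant. This is a contradiction.
\end{proof}

\begin{thm}\label{nef}
Let $M$ be a projective manifold of dimension $n\geq2$, and let $g$ be a Hermitian metric satisfying \eqref{I}.

(1) If $c_1(M)=0$, then $g=e^fg_0$ with $g_0$ a flat K\"ahler metric, and $f$ is constant unless $n\tau=1$.

(2) If $K_M$ is semi-ample, $c_1(M)\neq0$ and $\tau\geq\frac2{n+1}$, then $\tau=\frac2{n+1}$ and $g$ is a K\"ahler metric of constant negative holomorphic sectional curvature.
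\end{thm}

\begin{proof}
In case (2), the Kodaira dimension is positive, so $K_M$ is big by Proposition \ref{fibration}. Inequality \eqref{curve} uses only \eqref{I}. Since $K_M$ is nef and $\tau>0$, it shows that $M$ contains no rational curve. The exceptional locus of the map to the canonical model is covered by rational curves \cite{Ka}. So this locus is empty, and $K_M$ is ample.

In both cases $M$ therefore carries a K\"ahler metric $\eta$ with Ricci form $-\lambda\eta$, where $\lambda=0$ in case (1) and $\lambda=1$ in case (2) \cite{Au,Yau}. Write $\rho=-\lambda\eta+\ddb u$, and put $g'=e^{\tau u}g$. By \eqref{conf}, $g'$ satisfies \eqref{hyp} with $b=\tau\lambda$.

Proposition \ref{compare} gives $(n+1)\tau\lambda\leq2\lambda$. So $\tau=\frac2{n+1}$ in case (2), and equality holds in both cases. Hence $g'$ is a flat K\"ahler metric in case (1). In case (2), $g'$ is a multiple of $\eta$, which has constant negative holomorphic sectional curvature.

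In both cases the Ricci form of $g'$ is $-\lambda\eta$. By \eqref{conf}, $(1-n\tau)\ddb u=0$. So $u$ is constant unless $n\tau=1$. In case (2) we have $n\tau=\frac{2n}{n+1}>1$.
\end{proof}

\section{The classification and some applications}

In this section, we combine the results above.

\begin{thm}\label{main}
Let $M$ be a projective manifold of dimension $n\geq2$, and let $\beta\neq0$. Assume one of the conditions (a), (b), (c) of Theorem \ref{intromain}. Then a Hermitian metric $g$ on $M$ has $\mathcal C_{\alpha,\beta}\equiv0$ if and only if it is one of the metrics (1), (2), (3) listed there.
\end{thm}

\begin{proof}
The conditions $n\alpha+\beta=0$ and $(n+1)\alpha+2\beta=0$ mean $n\tau=1$ and $\tau=\frac2{n+1}$, respectively. Condition (c) means $\tau<\frac2{n+1}$.

The metrics (1) satisfy \eqref{E} by \eqref{conf}. The metrics (2) satisfy it because a complex space form has $2Ric=(n+1)H$. The metrics (3) satisfy it by Theorem \ref{family}.

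Conversely, let $g$ satisfy \eqref{E}. If $c_1(M)=0$, then Theorem \ref{nef} (1) gives (1). Assume $c_1(M)\neq0$. By Proposition \ref{degree},
\begin{equation}\label{final}
[2-(n+1)\tau]\,d\geq0 .
\end{equation}

Suppose $K_M$ is nef. Then $d<0$ by \eqref{sign}, so (b) fails. By \eqref{final}, $\tau\geq\frac2{n+1}$, so (c) fails. Hence (a) holds, and Theorem \ref{nef} (2) gives (2).

Suppose $K_M$ is not nef. Then (b) or (c) holds. Under (b) we have $d>0$, and \eqref{final} gives $\tau\leq\frac2{n+1}$. Under (c) this inequality holds by assumption. Theorem \ref{notnef} now gives (3).
\end{proof}

Condition (c) covers the whole range $\alpha\geq0$, $\beta>0$. In that range, a Hermitian metric with zero mixed curvature on any projective manifold of dimension $n\geq2$ is thus a flat K\"ahler metric. For Fano manifolds we obtain the following statement, which makes no assumption of invariance on the metric.

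\begin{cor}
A Fano manifold of dimension $n\geq2$ admits a Hermitian metric with $\mathcal C_{\alpha,\beta}\equiv0$, $\beta\neq0$, if and only if it is $\PP^n$ and $(n+1)\alpha+2\beta=0$.
\end{cor}

Theorems \ref{notnef} and \ref{nef} use only the inequality \eqref{I}, and Proposition \ref{degree} uses only the opposite one. This gives the following rigidity result.

\begin{thm}\label{onesided}
Let $M$ be a projective manifold of dimension $n\geq2$ such that $K_M$ is semi-ample or not nef. If $g$ is a Hermitian metric for which $2Ric-(n+1)H$ does not change sign, then $2Ric=(n+1)H$. Moreover, $g$ is flat K\"ahler, complex hyperbolic, or one of the metrics $g_K$ on $\PP^n$.
\end{thm}

\begin{proof}
Take $\tau=\frac2{n+1}$. If $2Ric\leq(n+1)H$, then Proposition \ref{degree} applies, and the left side of its inequality is zero. So equality holds there, and $g$ satisfies \eqref{E}. Thus \eqref{I} holds for either sign.

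Theorems \ref{notnef} and \ref{nef} now give the list, since $n\tau\neq1$. Every metric in the list has $2Ric=(n+1)H$.
\end{proof}

\begin{rem}\label{open}
The hypothesis on $K_M$ in Theorem \ref{onesided} holds whenever the abundance conjecture holds for $M$, and so it always holds for $n\leq3$.

In Theorem \ref{main}, some hypothesis is needed. Let $M$ be the product of $\PP^m$ and a compact ball quotient of dimension $m$, with holomorphic sectional curvatures $1$ and $-1$. Then
$$R(X)=|X_1|^4-|X_2|^4,\qquad\rho=\frac{m+1}2(\omega_1-\omega_2).$$
So \eqref{E} holds with $\tau=\frac2{m+1}>\frac2{n+1}$. Granting abundance, the only projective case that we leave open is the one containing this example: $\tau>\frac2{n+1}$, $K_M$ not nef, and $-K_M$ not pseudo-effective. We also do not treat non-projective manifolds.
\end{rem}

\end{document}
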